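\documentclass{amsart}

\title[Strongly connected Hopf algebras]
      {Cosemisimplicity criteria for strongly connected Hopf algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T05, 14L15}
\keywords{Hopf algebra in positive characteristic, cosemisimple Hopf algebra,
restricted Lie algebra, Nagata's theorem}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ep}{\varepsilon}
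\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
Let $A$ be a Hopf algebra of arbitrary dimension over an algebraically closed field of
characteristic $p>0$, in which the powers of the augmentation ideal intersect in zero.
We prove that $A$ is a group algebra if and only if its restricted Lie algebra consists of
semisimple elements. For odd $p$, this happens if and only if $A$ is cosemisimple and involutory.
For every $p$, cosemisimplicity alone suffices when $A$ has subexponential growth.
This gives an infinite-dimensional dual form of Masuoka's theorem on irreducible Hopf algebras,
and removes commutativity from theorems of Nagata, Sweedler, and Demazure and Gabriel.
We also prove that in odd characteristic every commutative quotient of a cosemisimple involutory
Hopf algebra is cosemisimple.
\end{abstract}

\maketitle

\setcounter{section}{-1}

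\section{Introduction}

In positive characteristic, connectedness and complete reducibility together tend to force
commutativity. Hochschild \cite{H} showed this for restricted Lie algebras, and Nagata \cite{N}
for algebraic groups. Sweedler \cite{Sw2} and Demazure and Gabriel \cite[IV, \S3, 3.6]{DG} showed it
for affine group schemes. By \cite[IV, \S3, 3.7]{DG}, a connected algebraic affine group scheme over an
algebraically closed field is even diagonalizable as soon as it does not contain
$\boldsymbol{\alpha}_p$.

Masuoka \cite[Theorem 0.1]{M1} found that in finite dimension the coordinate algebra need not be
commutative. His theorem says that a finite-dimensional irreducible Hopf algebra $H$ is semisimple
exactly when its primitives form a torus, and that $H^*$ is then a group algebra after base extension.
Wang \cite{W} gave a cohomological proof, and a version for Hopf superalgebras is in \cite{M2};
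both are again finite-dimensional. The Introduction of \cite{M1} leaves open how to extend the theorem,
in its dual form, to infinite dimension. That is the subject of this paper.

We fix an algebraically closed field $k$ of characteristic $p>0$; for other fields see
Remark \ref{rem:field}. Let $A$ be a Hopf algebra with antipode $S$ and augmentation ideal $A^+$.
Borrowing a term from \cite{FFS}, we call $A$ {\em strongly connected} if $\bigcap_n (A^+)^n=0$.
If $\dim A<\infty$, this means that $A^*$ is irreducible. If $A$ is commutative and finitely generated,
it means that $\Spec A$ is connected; see \cite[Theorem 2.10]{Sw2}. Group algebras of free groups
are further examples.

We write $A_{\ab}$ for the largest commutative quotient of $A$, and
\[ L(A)=\{x\in A^*\mid x(ab)=x(a)\ep(b)+\ep(a)x(b)\ \text{ for all } a,b\in A\} \]
for the restricted Lie algebra of $A$. An element of $A^*$ is called {\em semisimple} if it acts
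diagonalizably on every finite-dimensional $A$-comodule. We say that $A$ is {\em involutory} if
$S^2=\id$. Finally, with $\ell$ denoting the length of a comodule, consider the condition
\begin{equation}\label{eq:growth}
 \limsup_{n\to\infty}\ \ell(V^{\otimes n})^{1/n}=\dim V
 \quad\text{for every finite-dimensional comodule } V.
\end{equation}
It holds trivially for group algebras. It also holds if every finitely generated subalgebra of $A$ has
subexponential growth. Indeed, if $C\subset A$ is the coefficient space of $V$, then every composition
factor of $V^{\otimes n}$ embeds in $C^n$, so that $\ell(V^{\otimes n})\ge(\dim V)^n/\dim C^n$.
In particular, \eqref{eq:growth} is automatic if $A$ is finite-dimensional, commutative, or of finite
Gelfand--Kirillov dimension.

\begin{theorem}\label{thm:main}
For a strongly connected Hopf algebra $A$ of arbitrary dimension, the following are equivalent.
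\begin{itemize}
\item[(i)] $A$ is a group algebra.
\item[(ii)] $A$ is cosemisimple and satisfies \eqref{eq:growth}.
\item[(iii)] $A_{\ab}$ is cosemisimple.
\item[(iv)] Every element of $L(A)$ is semisimple.
\end{itemize}
If $p>2$, they are also equivalent to
\begin{itemize}
\item[(v)] $A$ is cosemisimple and involutory.
\end{itemize}
If $\dim L(A)<\infty$, for example if $A$ is finitely generated, then {\rm(i)--(iv)} are also equivalent to
\begin{itemize}
\item[(vi)] $L(A)$ contains no $z\ne0$ with $z^p=0$; that is, $\mathcal{O}(\boldsymbol{\alpha}_p)$
is not a quotient Hopf algebra of $A$.
\end{itemize}
\end{theorem}

For $A=H^*$ of finite dimension, this is Masuoka's theorem. For $A$ commutative and finitely generated,
(ii) $\Rightarrow$ (i) is the Nagata--Sweedler theorem, and (vi) $\Rightarrow$ (i) is the theorem of
Demazure and Gabriel.

The commutative results are reduced to finite dimension in \cite[Remark 3.2]{M1}, following \cite{Sw2}.
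That reduction rests on two facts: the Frobenius kernels approximate the group scheme, and they inherit
linear reductivity. For a non-commutative $A$ there are no Frobenius kernels, and cosemisimplicity does
not pass to quotients in general. We overcome the second difficulty by the next result, which assumes no
connectedness and extends Nagata's theorem in its form for disconnected groups.

\begin{theorem}\label{thm:quot}
Let $A$ be a cosemisimple Hopf algebra. Assume that
\begin{itemize}
\item[(a)] $p>2$ and $A$ is involutory, or
\item[(b)] $A$ satisfies \eqref{eq:growth}.
\end{itemize}
Then every commutative quotient Hopf algebra of $A$ is cosemisimple, and $A/\bigcap_n(A^+)^n$ is a
group algebra.
\end{theorem}

Both conclusions can fail if neither (a) nor (b) is assumed; see Remark \ref{rem:example}. The example
given there is not strongly connected. We do not settle whether cosemisimplicity alone implies (i) in
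Theorem \ref{thm:main}. A counterexample would have to violate \eqref{eq:growth}, and would in addition
have $p=2$ or $S^2\neq\id$.

Section \ref{sec:grouplike} proves (iv) $\Rightarrow$ (i). We keep Masuoka's plan of proving centrality
and then adjoining a relative primitive, but we justify both steps by a density argument that needs no
finiteness. The key to (v) $\Rightarrow$ (iv) is Lemma \ref{lem:key}, on the cyclic shift of a
$p^{\mathrm{th}}$ tensor power. Rotation of invariant tensors is familiar from Frobenius--Schur
indicators \cite{KSZ}, and its use as a substitute for the Frobenius map was suggested by Ostrik's
Frobenius functor \cite{O} and Kaledin's non-commutative Cartier map \cite{K}. For
(ii) $\Rightarrow$ (iv) we count non-projective summands of tensor powers, in the manner of Benson and
Symonds \cite{BS}; for symmetric tensor categories, the limit in \eqref{eq:growth} is studied in
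\cite{CEO}. The theorems being generalized are not used in the proofs.

\section{Preliminaries}

Let $A$ be a Hopf algebra. We write $\Delta(a)=\sum a_1\otimes a_2$, and set $I=A^+$.
Comodules are right comodules, and those denoted by $V$, $W$ are finite-dimensional.
A basis $(v_i)$ of $V$ gives a matrix $u=(u_{ij})$ over $A$, the coaction being
$v_j\mapsto\sum_i v_i\otimes u_{ij}$. Its inverse is $S(u)$. With respect to the dual basis $(v^i)$,
the dual comodule $V^*$ has the transposed matrix $S(u)^{\T}$. We let $A_V$ denote the Hopf subalgebra
generated by the $u_{ij}$.

An element $f\in A^*$ acts on $V$ by the matrix $f_V=f(u)$. It is semisimple if and only if, for each
finite-dimensional subcoalgebra $C$, the element $f|_C$ of $C^*$ is annihilated by a polynomial without
multiple roots. It follows that a functional on a quotient coalgebra of $A$ is semisimple if and only if
its pullback to $A$ is.

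A {\em character} is an algebra map $g:A\to k$. Every element of $A$ is a matrix coefficient of some
$V$. Hence the elements $x$ of $L(A)$, and the characters $g$ among the non-zero functionals, are
characterized by
\begin{equation}\label{eq:tensor}
 x_{V\otimes W}=x_V\otimes1+1\otimes x_W,\qquad g_{V\otimes W}=g_V\otimes g_W
 \qquad\text{for all } V,W.
\end{equation}
We have $x\circ S=-x$ and $g\circ S=g^{-1}$. Therefore $x_V=0$ implies $x=0$ on $A_V$, and $g_V=1$
implies $g=\ep$ on $A_V$. Note also that $L(A)$ is the annihilator of $k1+I^2$.

\begin{lemma}\label{lem:jordan}
{\rm(1)} For $x\in L(A)$ there is $x_{\nil}\in L(A)$ which acts on every $V$ as the nilpotent part of
$x_V$. If $x_V$ is not diagonalizable, there is $z\in L(A)$ with $z_V\ne0$ and $z_V^p=0$.

{\rm(2)} If some character does not act diagonalizably on $V$, there is a character $g$ with
$g_V\neq1$ and $g_V^p=1$.
\end{lemma}

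\begin{proof}
Jordan decompositions in finite-dimensional algebras are preserved by algebra maps. So the nilpotent
parts of the elements $x|_C\in C^*$ glue to a functional $x_{\nil}$ with the stated action. It lies in
$L(A)$ by \eqref{eq:tensor}. Take $z=x_{\nil}^{p^j}$ for a suitable $j\ge0$. Part (2) is proved in the
same way with unipotent parts.
\end{proof}

We call an augmented algebra $B$ {\em separated} if $\bigcap_n(B^+)^n=0$. If $B$ and $B'$ are separated,
so is $B\otimes B'$. Indeed, the $2n^{\mathrm{th}}$ power of its augmentation ideal maps to zero in
$B/(B^+)^n\otimes B'/(B'^+)^n$, where any given non-zero tensor survives for large $n$.

\begin{lemma}\label{lem:dense}
Let $\phi,\psi:B\to B'$ be maps of augmented algebras, with $B'$ separated. If they agree on a subspace
$R$ such that $R+(B^+)^2=B$, then $\phi=\psi$.
\end{lemma}

\begin{proof}
We may take $R$ to be the equalizer, which is a subalgebra. From $B^+=R^++(B^+)^2$ we get
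$(B^+)^n\subset R+(B^+)^{n+1}$, and hence $B=R+(B^+)^n$, for all $n$. So the image of $\phi-\psi$ lies
in every $(B'^+)^n$.
\end{proof}

Let $A^c\subset A^*$ consist of the functionals that vanish on some power of $I$. It is a subalgebra,
since $\Delta(I^{2n})\subset I^n\otimes A+A\otimes I^n$. An ideal $J\subset I$ is called {\em closed}
if $A/J$ is separated. Equivalently, $J$ is the annihilator $K^\perp$ of some subset $K\subset A^c$.
Recall that the annihilator of a unital subalgebra of $A^*$ is a coideal \cite[Sect.~1.4]{Sw1}.
In particular, $\bigcap_n I^n=(A^c)^\perp$ is a Hopf ideal.

\begin{lemma}\label{lem:biideal}
Let $K\subset A^c$ be a unital subalgebra, and set $J=K^\perp$. If $K$ is generated by functionals that
vanish on $AJ+JA$, then $J$ is a closed biideal.
\end{lemma}

\begin{proof}
Since $J$ is a coideal, $(A/J\otimes A/J)^*$ is a subalgebra of $(A\otimes A)^*$. The transpose
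$A^*\to(A\otimes A)^*$ of the product is an algebra map. It sends the generators of $K$, and therefore
all of $K$, into that subalgebra. This means $AJ+JA\subset J$.
\end{proof}

\section{Quotients spanned by grouplikes}\label{sec:grouplike}

In this section $A$ is strongly connected.

\begin{definition}
A biideal $J\subset A$ is {\em admissible} if it is closed, $J\subset I^2$, and the bialgebra $A/J$ is
spanned by grouplikes.
\end{definition}

\begin{lemma}\label{lem:descend}
Every non-zero admissible biideal $J$ properly contains an admissible biideal.
\end{lemma}

\begin{proof}
Let $\pi:A\to A/J=k\Gamma$ be the quotient map, where $\Gamma$ is the monoid of grouplikes.
We first show that
\begin{equation}\label{eq:cocentral}
 \sum\pi(a_1)\otimes a_2=\sum\pi(a_2)\otimes a_1\qquad(a\in A).
\end{equation}
As a $k\Gamma$-bicomodule, $A$ is the direct sum of the subspaces
\[ A_{g,h}=\Bigl\{a\in A\Bigm|\sum\pi(a_1)\otimes a_2\otimes\pi(a_3)=g\otimes a\otimes h\Bigr\}
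   \qquad(g,h\in\Gamma). \]
For $a\in A_{g,h}$ we have $\pi(a)=\ep(a)g=\ep(a)h$. Hence $A_{g,h}\subset J\subset I^2$ if $g\ne h$,
and $R=\bigoplus_g A_{g,g}$ satisfies $R+I^2=A$. The two sides of \eqref{eq:cocentral} are maps of
augmented algebras into the separated algebra $(A/J)\otimes A$, and they agree on $R$.
So they are equal by Lemma \ref{lem:dense}.

Set $K=\{f\in A^c\mid f(J)=0\}$. This is a subalgebra with $K^\perp=J$, and it is central in $A^*$ by
\eqref{eq:cocentral}. Since $J\ne0$, there is a largest $m$ with $J\subset I^m$. Choose $y\in A^*$ which
vanishes on $k1+I^{m+1}$ but not on $J$. Then $y(IJ+JI)=0$, so that $y$ plays the role of a relative
primitive in the sense of \cite{M1}. The subalgebra $K[y]\subset A^c$ is commutative, and
$J'=K[y]^\perp$ is properly contained in $J$. The space $AJ'+JA'$ need not be killed by $y$, but
\[ AJ'+J'A\subset J'+IJ+JI \]
is killed by both $K$ and $y$. By Lemma \ref{lem:biideal}, $J'$ is a closed biideal. The bialgebra
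$B=A/J'$ is cocommutative, because the commutative algebra $K[y]$ separates its elements.

It remains to see that $B$ is spanned by grouplikes. As $k$ is algebraically closed, $B$ is the direct
sum of the irreducible components $B^g$ of its grouplikes $g$, and $B^gB^h\subset B^{gh}$; see
\cite[Chap.~VIII]{Sw1}. Hence
\[ r:B\to B,\qquad r(b)=\ep(b)g\quad(b\in B^g) \]
is a map of augmented algebras. The image of $B^g$ in $k\Gamma$ is an irreducible subcoalgebra, so it is
spanned by the image of $g$. It follows that $b-r(b)\in J/J'\subset(B^+)^2$ for all $b\in B$. Thus
$r(B)+(B^+)^2=B$, and $r$ is the identity on $r(B)$. Lemma \ref{lem:dense} gives $r=\id$, so $J'$ is
admissible.
\end{proof}

\begin{proposition}\label{prop:toral}
If every element of $L(A)$ is semisimple, then $A$ is a group algebra.
\end{proposition}

\begin{proof}
Let $K_0\subset A^c$ be the subalgebra generated by $L(A)$, and set $J_0=K_0^\perp$. Then
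$J_0\subset I^2$, so $L(A)$ kills $AJ_0+J_0A$. By Lemma \ref{lem:biideal}, $J_0$ is a closed biideal.

Let $C$ be a finite-dimensional subcoalgebra. The image $\mathfrak t$ of $L(A)$ in $C^*\subset\End C$
is a Lie algebra of diagonalizable operators, so $\operatorname{ad}x$ is diagonalizable on $\mathfrak t$
for each $x\in\mathfrak t$. If $y\in\mathfrak t$ is an eigenvector of $\operatorname{ad}x$, then
$(\operatorname{ad}y)^2x=0$, whence $[y,x]=0$. Thus $\mathfrak t$ is abelian, and the image of $K_0$ in
$C^*$ is a product of copies of $k$. Its dual $C/(C\cap J_0)$ is spanned by grouplikes. This shows that
$J_0$ is admissible.

Now let $J$ be the intersection of a non-empty chain $(J_\alpha)$ of admissible biideals. It is a closed
ideal in $I^2$. For each $C$ as above, $C\cap J=C\cap J_\alpha$ for some $\alpha$. So $C\cap J$ is a
coideal, and $C/(C\cap J)$, being a subcoalgebra of $A/J_\alpha$, is spanned by grouplikes. Hence $J$ is
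admissible. By Zorn's lemma there is a minimal admissible biideal, and it is zero by
Lemma \ref{lem:descend}.
\end{proof}

\section{The cyclic shift of $V^{\otimes p}$}

No connectedness is assumed in this section or the next. The flip $V\otimes W\to W\otimes V$ is usually
not colinear, but in the involutory case it has the following well-known property.

\begin{lemma}\label{lem:flip}
If $A$ is involutory, the flip carries coinvariants of $V\otimes W$ to coinvariants of $W\otimes V$, and
colinear maps $V\otimes W\to k$ to colinear maps $W\otimes V\to k$.
\end{lemma}

\begin{proof}
Let $u$, $w$ be the matrices of $V$, $W$. Since $S^2=\id$, the inverses of $u^{\T}$, $w^{\T}$ are
$S(u)^{\T}$, $S(w)^{\T}$. A coinvariant of $V\otimes W$ is a scalar matrix $c$ with $ucw^{\T}=c$, that
is, $uc=cS(w)^{\T}$. Transposing gives $c^{\T}u^{\T}=S(w)c^{\T}$, or $wc^{\T}u^{\T}=c^{\T}$.
A colinear map $V\otimes W\to k$ is a scalar matrix $c$ with $u^{\T}cw=c$, that is, $cw=S(u)^{\T}c$.
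Transposing gives $w^{\T}c^{\T}u=c^{\T}$.
\end{proof}

For a finite-dimensional vector space $V$, we index the factors of $V^{\otimes p}$ by
$\mathbb{Z}/p=\{0,\dots,p-1\}$, and define the cyclic shift by
\[ \sigma(w_0\otimes w_1\otimes\cdots\otimes w_{p-1})=w_{p-1}\otimes w_0\otimes\cdots\otimes w_{p-2}. \]
For $z\in\End V$, let $z_{(i)}$ denote $z$ acting on the $i^{\mathrm{th}}$ factor. The key lemma is a
statement of linear algebra.

\begin{lemma}\label{lem:key}
Suppose that $T\in\End(V^{\otimes p})$ satisfies
\begin{equation}\label{eq:norm}
 \sum_{j\in\mathbb{Z}/p}\sigma^jT\sigma^{-j}=\sigma-1.
\end{equation}

{\rm(1)} If $g\in\End V$, $g^p=1$, and $T$ commutes with $g^{\otimes p}$, then $g=1$.

{\rm(2)} Let $p>2$. If $z\in\End V$, $z^p=0$, and $T$ commutes with $\sum_i z_{(i)}$, then $z=0$.
\end{lemma}

\begin{proof}
(1) Given $v\in V$ and $f\in V^*$, set $\mathbf v=\bigotimes_i g^iv$, $\mathbf f=\bigotimes_i fg^{-i}$
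and $G=g^{\otimes p}$. Then $\sigma^{-j}\mathbf v=G^j\mathbf v$ and $\mathbf f\sigma^j=\mathbf fG^{-j}$.
So the $p$ scalars $\mathbf f\sigma^jT\sigma^{-j}\mathbf v$ all equal $\mathbf fT\mathbf v$, and
\eqref{eq:norm} gives
\[ 0=\mathbf f(\sigma-1)\mathbf v=f(g^{-1}v)^p-f(v)^p. \]
As $f$ and $v$ are arbitrary, $g=1$.

(2) Assume $z\ne0$. Choose $v\in V$ with $zv\ne0=z^2v$, and $f\in V^*$ with $f(v)=0$, $f(zv)=1$.
For indeterminates $s$, $t$, put
\[ v_t=v+t\,zv,\qquad f_s=\sum_{j=0}^{p-1}\frac{(-s)^j}{j!}\,fz^j. \]
Then $dv_t/dt=zv_t$ and $f_s(v_t)=t-s$. Since $z^p=0$, we also have $df_s/ds=-f_sz$.
Consider the polynomial
\[ F=(f_{s_0}\otimes\cdots\otimes f_{s_{p-1}})\,T\,(v_{t_0}\otimes\cdots\otimes v_{t_{p-1}}) \]
in $2p$ variables, and the two commuting derivations
\[ \partial=\sum_i\Bigl(\frac{\partial}{\partial s_i}+\frac{\partial}{\partial t_i}\Bigr),\qquad
   \partial'=\sum_i i\Bigl(\frac{\partial}{\partial s_i}+\frac{\partial}{\partial t_i}\Bigr). \]
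Let $\tau$ be the substitution $s_i\mapsto s_{i+1}$, $t_i\mapsto t_{i+1}$, and set
$N=\sum_{j\in\mathbb{Z}/p}\tau^j$. Replacing $T$ by $\sigma T\sigma^{-1}$ replaces $F$ by $\tau F$.
So the two hypotheses on $T$ yield
\begin{equation}\label{eq:poly}
 \partial F=0,\qquad NF=\prod_i(t_{i-1}-s_i)-\prod_i(t_i-s_i).
\end{equation}
These equations also hold for the homogeneous component of $F$ of degree $p$, by which we now replace $F$.

On the space of homogeneous polynomials of degree $p$, define a linear form by
$\omega(P)=(\partial'P)(1,\dots,1)$. Thus
\[ \omega\Bigl(\prod_i s_i^{a_i}t_i^{b_i}\Bigr)=\sum_i i\,(a_i+b_i). \]
We compute $\omega(F)$ in two ways. First, $\partial'F$ is homogeneous of degree $p-1$ and is killed by
$\partial$. Euler's identity, evaluated at $(1,\dots,1)$, gives
\[ (p-1)\,\omega(F)=(\partial\partial'F)(1,\dots,1)=0. \]
Hence $\omega(F)=0$.

Second, $\omega\circ\tau=\omega$, because $\sum_i(a_i+b_i)=p$. The only monomials of degree $p$ fixed by
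$\tau$ are $\prod_i s_i$ and $\prod_i t_i$. On these, $\omega$ takes the value $p(p-1)/2$, which is zero
since $p$ is odd. The other monomials are permuted freely, so the kernel of $N$ in degree $p$ is spanned
by the two fixed monomials and the image of $\tau-1$. Therefore $\omega(F)$ depends only on $NF$.
For $Y\subset\mathbb{Z}/p$, set
\[ P_Y=(-1)^{p-|Y|}\Bigl(\prod_{i\in Y}t_{i-1}-\prod_{i\in Y}t_i\Bigr)\prod_{i\notin Y}s_i. \]
We have $\tau P_Y=P_{Y+1}$ and $\omega(P_Y)=(-1)^{|Y|}|Y|$. By \eqref{eq:poly}, $NF=\sum_YP_Y$, and here
$P_\emptyset=P_{\mathbb{Z}/p}=0$. For $0<r<p$, the subsets of size $r$ form $\frac1p\binom pr$ free
orbits under translation. Let $F_0$ be the sum of the $P_Y$ over representatives of all these orbits.
Then $NF_0=NF$, and so
\[ \omega(F)=\omega(F_0)=\sum_{r=1}^{p-1}(-1)^r\,r\cdot\frac1p\binom pr
   =\sum_{r=1}^{p-1}(-1)^r\binom{p-1}{r-1}=1. \]
This contradicts the first computation.
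\end{proof}

\begin{proposition}\label{prop:inv}
Let $A$ be involutory, and let $V$ be a comodule such that $(V\otimes V^*)^{\otimes p}$ is semisimple.
Then every character acts diagonalizably on $V$. If $p>2$, so does every element of $L(A)$.
\end{proposition}

\begin{proof}
Identify $V\otimes V^*$ with $\End V$, so that $e_{ij}=v_i\otimes v^j$ are the matrix units. Identify
$M=(V\otimes V^*)^{\otimes p}$, as a vector space, with $\End(V^{\otimes p})$. The map
$\rho(T)=\sigma T\sigma^{-1}$ is then the flip which moves the last factor $V\otimes V^*$ to the front.

By semisimplicity $M=M_0\oplus M_1$, where $M_0$ is the space of coinvariants, and $M_1$ is the common
kernel of the colinear maps $M\to k$. By Lemma \ref{lem:flip}, both summands are stable under $\rho$.

The element $\sum_j v_j\otimes v^j$ is coinvariant, so $1\in M_0$. By Lemma \ref{lem:flip},
$c=\sum_j v^j\otimes v_j$ is coinvariant too. Moreover,
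\[ \sigma=\sum_{j_0,\dots,j_{p-1}}e_{j_{p-1}j_0}\otimes e_{j_0j_1}\otimes\cdots\otimes e_{j_{p-2}j_{p-1}} \]
arises from $c^{\otimes p}$ by moving the last factor $V$ to the front. Hence $\sigma\in M_0$.

The map $\rho$ permutes the basis of $M$ formed by the tensor products of matrix units. The fixed basis
elements are the $e_{ij}^{\otimes p}$, and each has coefficient $\delta_{ij}$ both in $\sigma$ and in $1$.
So the $\rho$-invariant element $\sigma-1$ is a linear combination of sums over free orbits. In other
words, $\sigma-1=\sum_j\rho^j(T')$ for some $T'\in M$. The component $T$ of $T'$ in $M_0$ then satisfies
\eqref{eq:norm}.

A character $g$ acts on $M$ as conjugation by $g_V^{\otimes p}$, and $z\in L(A)$ acts as the commutator
with $\sum_i(z_V)_{(i)}$. Being coinvariant, $T$ commutes with all these operators. The assertions now
follow from Lemmas \ref{lem:jordan} and \ref{lem:key}.
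\end{proof}

\section{Lengths of tensor powers}

We use two standard facts on a finite-dimensional Hopf algebra $D$; see \cite[Chaps.~2, 3]{Mo}.
The $D$-module $D^*$ is free. The tensor product of a projective $D$-module with any $D$-module, in
either order, is projective; in particular, $D$ is semisimple if the trivial module $k$ is projective.

\begin{proposition}\label{prop:growth}
Let $A$ be a cosemisimple Hopf algebra which satisfies \eqref{eq:growth}.

{\rm(1)} Every finite-dimensional quotient Hopf algebra $Q$ of $A$ is cosemisimple.

{\rm(2)} All characters of $A$ and all elements of $L(A)$ are semisimple.
\end{proposition}

\begin{proof}
(1) Assume that $D=Q^*$ is not semisimple, and regard $A$-comodules as $D$-modules. No non-zero
$A$-comodule $W$ is projective over $D$, since $k$ is a subcomodule, and hence a direct summand, of
$W\otimes W^*$.

Choose a finite-dimensional subcoalgebra $C\subset A$ which maps onto $Q$. Since $Q$ is projective,
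$C\cong Q\oplus U$ as $D$-modules, with $\dim U<\dim C$. So $C^{\otimes n}$ is the direct sum of
$U^{\otimes n}$ and a projective module. It is also a direct sum of $\ell(C^{\otimes n})$ simple
$A$-comodules, each of which has a non-projective indecomposable summand over $D$. The Krull--Schmidt
theorem gives $\ell(C^{\otimes n})\le(\dim U)^n$, contrary to \eqref{eq:growth}.

(2) Suppose that an element of $L(A)$, or a character, is not diagonalizable on $V$. The hypotheses pass
to Hopf subalgebras, so we may assume $A=A_V$. Lemma \ref{lem:jordan} then provides $0\neq z\in L(A)$
with $z^p=0$, or a character $g\ne\ep$ with $g^p=\ep$. Accordingly, $D=k[z]$ or $D=k[g]$ is a
finite-dimensional Hopf subalgebra of the finite dual of $A$. It is commutative and has a non-zero
nilpotent element. So $D^*$ is a quotient Hopf algebra of $A$ which is not cosemisimple, contrary to (1).
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:quot}}

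\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (i) implies (ii), (iii) and (v). Proposition \ref{prop:toral} is (iv) $\Rightarrow$ (i).
Proposition \ref{prop:growth} gives (ii) $\Rightarrow$ (iv). Applied to $A_{\ab}$, it also gives
(iii) $\Rightarrow$ (iv), since $A_{\ab}$ satisfies \eqref{eq:growth} and $L(A)=L(A_{\ab})$.
For $p>2$, Proposition \ref{prop:inv} gives (v) $\Rightarrow$ (iv).

Obviously (iv) implies (vi). Conversely, assume (vi) and $\dim L(A)<\infty$. Then $L(A)$ acts faithfully
on some $V$. For $x\in L(A)$ we therefore have $x_{\nil}^{p^j}=0$ for large $j$. By (vi),
$x_{\nil}=0$, which is (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
The hypotheses pass to every Hopf subalgebra $A'\subset A$. By Propositions \ref{prop:inv} and
\ref{prop:growth}, if $B$ is a quotient Hopf algebra of such an $A'$, then all characters of $B$ and all
elements of $L(B)$ are semisimple. By Proposition \ref{prop:toral}, $B/\bigcap_n(B^+)^n$ is then a group
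algebra. The case $B=A$ is the second assertion.

A commutative quotient of $A$ is the directed union of the images $B$ of the Hopf subalgebras $A_V$.
So it suffices to show that each such $B$ is cosemisimple. The group scheme $\mathfrak G=\Spec B$ is
algebraic. Its identity component $\mathfrak G^0$ has coordinate algebra $B/\bigcap_n(B^+)^n$, and is
therefore diagonalizable. The finite group $\Pi=\mathfrak G/\mathfrak G^0$ gives a Hopf subalgebra
$(k\Pi)^*\subset B$. Each element of $\Pi$ is the restriction of a character of $B$, so it is semisimple
in $k\Pi$. Thus $\Pi$ has no element of order $p$. Both $\mathfrak G^0$ and $\Pi$ are linearly reductive,
and hence so is $\mathfrak G$.
\end{proof}

In the finitely generated case, one comodule is enough to test condition (v).

\begin{corollary}
Let $p>2$, and let $A=A_V$ be strongly connected and involutory. Then $A$ is a group algebra if and only
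if the comodule $(V\otimes V^*)^{\otimes p}$ is semisimple.
\end{corollary}

\begin{proof}
Suppose that this comodule is semisimple, and let $x\in L(A)$. By Proposition \ref{prop:inv},
$x_{\nil}$ acts as zero on $V$, so it vanishes on $A_V=A$. Thus (iv) holds. The converse is clear.
\end{proof}

\begin{remark}\label{rem:field}
Let $A$ be a Hopf algebra over an arbitrary field of characteristic $p$. Strong connectedness,
involutivity and subexponential growth are preserved by base extension. So is cosemisimplicity, which
amounts to the existence of an integral taking the value $1$ at $1$. Hence a strongly connected
cosemisimple $A$ is cocommutative, and becomes a group algebra over the algebraic closure, provided that
it has subexponential growth, or that it is involutory and $p>2$.
\end{remark}

\begin{remark}\label{rem:example}
Theorem \ref{thm:quot} is false for general cosemisimple Hopf algebras. Suppose that $q\in k$ is
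transcendental over $\mathbb F_p$, and set
\[ E_q=\begin{pmatrix}0&1\\-q^{-1}&0\end{pmatrix},\qquad E=\begin{pmatrix}E_1&0\\0&E_q\end{pmatrix}. \]
Let $A=\mathcal B(E)$ be the Hopf algebra generated by the entries of a $4\times4$ matrix $u$, subject to
$u^{-1}=E^{-1}u^{\T}E$. By Bichon \cite[Theorem 1.1]{B}, its comodule category is monoidally equivalent
to that of $\mathcal O(SL_{q'}(2))$, where $q'+q'^{-1}=2+q+q^{-1}$. As $q'$ is not a root of unity, $A$ is
cosemisimple; see \cite{PW}. Sending $u$ to a block diagonal matrix whose second block is the identity
gives a surjection $A\to\mathcal B(E_1)=\mathcal O(SL_2)$. This quotient is commutative and strongly
connected, but not cosemisimple. So both conclusions of Theorem \ref{thm:quot} fail.

Here $A$ is not strongly connected. Indeed, $S^2$ induces the identity on each $I^n/I^{n+1}$, while
$S^2(u_{34})=q^2u_{34}\ne0$. Hence $u_{34}\in\bigcap_n I^n$.
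\end{remark}

\begin{remark}
Lemma \ref{lem:key} (2) is false for $p=2$. Let $z$ be multiplication by $a$ on $V=k[a]/(a^2)$, and write
$V^{\otimes2}=k[a,b]/(a^2,b^2)$. The projection $T$ onto $ka+kab$ along $k1+k(a+b)$ commutes with
multiplication by $a+b$, and satisfies \eqref{eq:norm}. So a proof of (v) $\Rightarrow$ (i) in
characteristic $2$, if that implication holds, requires a further idea.
\end{remark}

\end{document}
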